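\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\xb}{\bar{x}}
\newcommand{\AME}{\mathrm{AME}_{\bar{x}}^{+}}
\newcommand{\ATT}{\mathrm{ATT}}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{A Short Proof of Identification in the Bunching Design}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caetano, Caetano, Goff and Nielsen (2025) that bunching in a continuous treatment identifies the average marginal effect at the bunching point. Their argument passes through a sequence of conditional densities and ends with a pointwise deconvolution. Ours compares the probabilities of two adjacent intervals and then evaluates one expectation. It uses fewer regularity conditions, and it allows the characteristic function of the noise to vanish. It also shows that the original formula needs a correction: its Fourier integral never converges absolutely, and taking the principal value doubles the selection bias term. We prove the formula, with its original constant, when the integral is defined by a one-sided convergence factor.
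\end{abstract}

\section{Introduction}

This paper gives a short, self-contained proof that a mass point in an endogenous treatment identifies a causal effect. The result is Theorem 3.2 of \citet{CCGN}, henceforth CCGN.

The treatment is continuously distributed above a lower bound, at which a positive share of the population bunches. In CCGN's application, the treatment is smoking during pregnancy, the bunchers are the nonsmokers, and the outcome is birth weight. The slope of mean birth weight among very light smokers is the sum of a causal effect and a selection bias. CCGN's insight is that the bias can be learned from the distribution of birth weight among nonsmokers, who differ in their propensity to smoke but all take the same dose.

Our proof rests on the fact that the selection term, the part of the outcome that moves with the propensity to smoke, has one sign among bunchers and the opposite sign just above the bunching point. A short interval on one side of zero therefore counts bunchers, and its mirror image counts light smokers. Equating the two probabilities to first order expresses the bias through the rate at which the bunchers' selection term accumulates near zero. We obtain this rate from the expectation of a single test function. CCGN reach the theorem through six intermediate results. We do without their change-of-variables formula, the derivative of the inverse selection function, the transfer of densities between conditioning sets, the differentiation of a convolution, and the pointwise inversion of an unknown density.

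The theorem cannot be proved under every reading of its wording, and two points need care. First, its formula contains a Fourier integral evaluated at a jump of the density being recovered. With that integral read in the ordinary way, the formula is undefined or false in every model that satisfies the assumptions (Proposition \ref{prop:half}). It is true once the integral is defined so as to approach the jump from the bunchers' side (Theorem \ref{thm:main}). Second, we impose the density condition on the observations at and near the bunching point, which is how CCGN's proof uses it. If it is imposed only on the population as a whole, the effect is not identified (Example \ref{ex:remote}). With these points settled, our assumptions are weaker than CCGN's, and the identification conclusion is the same.

Identification from bunching goes back to \citet{Saez}. \citet{Caetano} used the jump in mean outcomes at a bunching point to test exogeneity, and \citet{CCN23} corrected for endogeneity under shape restrictions. The design studied here is due to CCGN, with a precursor in \citet{CCN22}, and we know of no other proof of their theorem. We keep CCGN's decomposition of the regression slope, their argument for the sign of the bias, and their ideas of matching one-sided derivatives and of dividing characteristic functions, all of which we derive in full. The analytic tools are classical. Lemma \ref{lem:kernel} combines Parseval's relation with an Abelian argument \citep[Chapters XIII and XV]{Feller}. Boundary effects in deconvolution, and corrections for them, are studied by \citet{ZK} and \citet{Lee}, and zeros of the noise characteristic function by \citet{GK}. We handle such zeros with the known uniqueness property of Fourier transforms of measures on a half-line; see \citet{Smith} for a closely related statement.

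Section \ref{sec:problem} describes the setting, and Section \ref{sec:id} states three lemmas and the theorem. Section \ref{sec:reading} explains the two points above, and Section \ref{sec:conclusion} concludes. The proofs are in Appendix \ref{ap:proofs}.

\section{The identification problem}\label{sec:problem}

Observation $i$ has potential outcomes $Y_i(x)$ and a latent selection variable $X_i^*$. The data reveal the joint distribution of
\[
X_i=\max\{X_i^*,\xb\}\qquad\text{and}\qquad Y_i=Y_i(X_i),
\]
and there is bunching: $F_X(\xb)=\PP(X_i=\xb)>0$. We write $g(\xb^+)=\lim_{x\downarrow\xb}g(x)$, $f_X=F_X'$ and $\ii=\sqrt{-1}$. All expectations that appear are finite. Conditional distributions given $X_i^*=x$ are fixed versions, which for $x>\xb$ are also those given $X_i=x$. A quantity is \emph{identified} if it takes the same value in any two models that satisfy the assumptions and generate the same distribution of $(Y_i,X_i)$.

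The parameter of interest is the average marginal effect
\[
\AME:=\lim_{x\downarrow\xb}\frac{\ATT(x)}{x-\xb},\qquad\text{where}\quad \ATT(x):=\E[Y_i(x)-Y_i(\xb)\mid X_i=x].
\]
Our four assumptions carry the same numbers as their counterparts in CCGN.

\begin{assumption}\label{as:1}
On some open interval with left endpoint $\xb$:
\begin{enumerate}[(i)]
\item $F_X$ is differentiable, and $0<f_X(\xb^+)<\infty$.
\item $\E[Y_i\mid X_i=x]$ is differentiable, and both it and its derivative have finite limits as $x\downarrow\xb$.
\item $\E[Y_i(\xb)\mid X_i=x]$ is differentiable, and its derivative has a finite nonzero limit as $x\downarrow\xb$.
\item $\ATT(x)\to0$ as $x\downarrow\xb$.
\end{enumerate}
\end{assumption}

Let $y_{\xb}:=\E[Y_i\mid X_i=\xb^+]$, and define the centered regression function and the selection function by
\[
m(x):=\E[Y_i\mid X_i=x]-y_{\xb},\qquad s(x):=\E[Y_i(\xb)\mid X_i^*=x]-y_{\xb}.
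\]
For $x>\xb$ we have $\ATT(x)=m(x)-s(x)$, so part (iv) gives $s(\xb^+)=m(\xb^+)=0$. By the mean value theorem, as $x\downarrow\xb$,
\begin{equation}\label{eq:slopes}
\frac{m(x)}{x-\xb}\to m'(\xb^+),\qquad \frac{s(x)}{x-\xb}\to s'(\xb^+),\qquad \frac{\PP(\xb<X_i\le x)}{x-\xb}\to f_X(\xb^+).
\end{equation}
In particular, the average marginal effect exists, and
\begin{equation}\label{eq:decomp}
\AME=m'(\xb^+)-s'(\xb^+).
\end{equation}
The data reveal $m'(\xb^+)$. It remains to find the selection bias $s'(\xb^+)$.

\section{Identification from the bunched observations}\label{sec:id}

Let $\theta:=\sgn(s'(\xb^+))\in\{-1,1\}$, and fix an interval $I=(\xb,\xb+\varepsilon)$ on which $\theta s'>0$. Since $s(\xb^+)=0$, the function $\theta s$ is positive and strictly increasing on $I$.

\subsection{Relating the selection bias to the bunchers}

\begin{assumption}\label{as:2}
$\theta s(x)<0$ for every $x<\xb$.
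\end{assumption}

\begin{assumption}\label{as:3}
The selection function satisfies two conditions:
\begin{enumerate}[(i)]
\item $G(v):=\PP\big(s(X_i^*)\le v,\ X_i^*<\xb+\varepsilon\big)$ is differentiable at $v=0$.
\item $s(\xb)=0$.
\end{enumerate}
\end{assumption}

In the smoking example, Assumption \ref{as:2} puts nonsmokers and light smokers on opposite sides of the marginal smoker in terms of mean untreated birth weight. Assumption \ref{as:3} says that the two groups meet with equal density. The choice of $I$ does not matter, because shrinking $I$ changes $G$ only by a constant near zero.

Define $U_i:=-\theta s(X_i^*)$. Among bunchers, $U_i\ge0$ by Assumptions \ref{as:2} and \ref{as:3}(ii). It measures, in units of the outcome, how far a buncher is from the margin.

\begin{lemma}\label{lem:count}
Under Assumptions \ref{as:1}--\ref{as:3},
\begin{equation}\label{eq:c}
c:=\lim_{t\downarrow0}\frac{\PP(U_i\le t\mid X_i=\xb)}{t}=\frac{f_X(\xb^+)}{F_X(\xb)\,|s'(\xb^+)|}\in(0,\infty),
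\end{equation}
and $\theta=\sgn\big(\E[Y_i\mid X_i=\xb^+]-\E[Y_i\mid X_i=\xb]\big)$.
\end{lemma}

The sign of the bias is thus identified, and its size is known once $c$ is.

\subsection{Removing the idiosyncratic noise}

Let $\epsilon_i:=Y_i-\E[Y_i\mid X_i^*]$.

\begin{assumption}\label{as:4}
Let $Q$ be the distribution of $\epsilon_i$ given $X_i^*=\xb$.
\begin{enumerate}[(i)]
\item The distribution of $\epsilon_i$ given $X_i^*=x$ converges weakly to $Q$ as $x\downarrow\xb$.
\item Given $X_i=\xb$, the variable $\epsilon_i$ is independent of $X_i^*$, with distribution $Q$.
\end{enumerate}
\end{assumption}

These are parts (ii) and (iii) of CCGN's Assumption 4. As in their Section 3.3, independence is understood to cover the marginal bunchers, who have $X_i^*=\xb$. This is why the common distribution is $Q$. Write
\[
R(\xi):=\E[e^{\ii\xi s(X_i^*)}\mid X_i=\xb]=\E[e^{-\ii\theta\xi U_i}\mid X_i=\xb].
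\]

\begin{lemma}\label{lem:ratio}
Under Assumptions \ref{as:1}--\ref{as:4},
\begin{equation}\label{eq:ratio}
R(\xi)=\frac{\E[e^{\ii\xi Y_i}\mid X_i=\xb]}{\E[e^{\ii\xi Y_i}\mid X_i=\xb^+]}
\end{equation}
wherever the denominator is nonzero. Moreover, $R$ is identified on all of $\mathbb{R}$.
\end{lemma}

CCGN's formula presupposes that the denominator is nonzero almost everywhere, and in that case \eqref{eq:ratio} is all we need. Their assumptions, however, allow it to vanish on whole intervals. The second statement of the lemma covers that case too.

\subsection{Identifying the average marginal effect}

The last step recovers $c$ from $R$. It is a fact about nonnegative random variables and makes no use of the model.

\begin{lemma}\label{lem:kernel}
Let $U\ge0$ satisfy $\PP(U\le t)/t\to c<\infty$ as $t\downarrow0$. Let $\theta\in\{-1,1\}$ and $R(\xi)=\E[e^{-\ii\theta\xi U}]$. Then
\[
\lim_{h\downarrow0}\int\frac{R(\xi)}{(1-\ii\theta h\xi)^2}\,d\xi=2\pi c
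\qquad\text{and}\qquad
\lim_{h\downarrow0}\int\frac{R(\xi)}{1+h^2\xi^2}\,d\xi=\pi c.
\]
\end{lemma}

Both weights tend to one as $h\downarrow0$. The first corresponds to a kernel with all of its mass on the bunchers' side of zero. The second corresponds to a symmetric kernel, half of whose mass falls where there are no bunchers.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:1}--\ref{as:4}, $\AME$ is identified, and
\begin{equation}\label{eq:main}
\AME=\lim_{x\downarrow\xb}\frac{d}{dx}\E[Y_i\mid X_i=x]
-2\pi\theta\left(\lim_{h\downarrow0}\int\frac{R(\xi)}{(1-\ii\theta h\xi)^2}\,d\xi\right)^{-1}\frac{f_X(\xb^+)}{F_X(\xb)},
\end{equation}
where $\theta=\sgn\big(\E[Y_i\mid X_i=\xb^+]-\E[Y_i\mid X_i=\xb]\big)$ and $R$ is identified by Lemma \ref{lem:ratio}. The equation also holds with $(1-\ii\theta h\xi)^2$ replaced by $1+h^2\xi^2$ and $2\pi$ replaced by $\pi$.
\end{theorem}

\begin{remark}[Conditions that are not needed]
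CCGN also assume that $f_X$ is continuous above $\xb$, that $\ATT'(\xb^+)$ exists, that $s(X_i^*)$ has a density away from zero, that this density is right-continuous at zero, and that the outcome has a density at the bunching point. Theorem \ref{thm:main} uses none of these conditions.
\end{remark}

\section{Interpreting the original statement}\label{sec:reading}

This section is not used in the proof of Theorem \ref{thm:main}. It shows why the original statement has to be made precise in the two ways described in the introduction.

\subsection{The Fourier integral}

CCGN's formula is \eqref{eq:main} with $\int R(\xi)\,d\xi$ inside the parentheses, and their Lemma 2 asserts that this integral converges to $2\pi c$. Without a convergence factor, it does not.

\begin{proposition}\label{prop:half}
Under Assumptions \ref{as:1}--\ref{as:4}, $\int|R(\xi)|\,d\xi=\infty$. If the principal value $\lim_{T\to\infty}\int_{-T}^TR(\xi)\,d\xi$ exists and is finite, it equals $\pi c$. Placing it inside the parentheses in \eqref{eq:main} then gives $m'(\xb^+)-2s'(\xb^+)$, which differs from $\AME$.
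\end{proposition}

\begin{example}[A treatment with no effect]\label{ex:laplace}
Let $\xb=0$, let $X_i^*$ have density $e^{-|x|}/2$, and let $\epsilon_i$ be an independent standard normal variable. Set $Y_i(x)=X_i^*+\epsilon_i$ for every $x\geq 0$, so that $\AME=0$ and $s(x)=x$. All of our assumptions hold, and so do all of CCGN's. Here $m'(0^+)=1$, $\theta=1$, $f_X(0^+)/F_X(0)=1$ and $R(\xi)=1/(1+\ii\xi)$. Since $\int_{-T}^TR(\xi)\,d\xi=2\arctan T\to\pi$, the original formula gives $1-2\pi/\pi=-1$. The integral in \eqref{eq:main} equals $2\pi/(1+h)^2$, which gives the correct value $0$.
\end{example}

\subsection{The density condition}

CCGN word their Assumption 3(i) in terms of the density $f_{s(X^*)}$. In their Appendix A.5, they take $f_{s(X^*)}(0)/\PP(X_i^*\in I^-)$ to be the density of $s(X_i^*)$ at zero conditional on $X_i^*\in I^-$, where $I^-=(-\infty,\xb]\cup I$. Their proof thus treats $f_{s(X^*)}(0)$ as $G'(0)$, whose existence is our Assumption \ref{as:3}(i).

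Suppose instead that $f_{s(X^*)}$ is read as the density in the whole population. Assumption \ref{as:3}(i) then follows by subtraction whenever $\PP(s(X_i^*)\le v,\ X_i^*\ge\xb+\varepsilon)$ is differentiable at $v=0$, for instance when $s$ is bounded away from zero to the right of $I$. Without a proviso of this kind, no formula can identify the effect.

\begin{example}[Selection that returns to zero]\label{ex:remote}
Keep $X_i^*$ and $\epsilon_i$ from Example \ref{ex:laplace}, and set
\[
s(x)=\begin{cases}x,&x\le0,\\ 2x,&0<x\le1,\\ 2(x-1)/e,&x>1,\end{cases}
\qquad\qquad Y_i(x)=s(X_i^*)+x-s(x)+\epsilon_i\quad(x\ge0).
\]
In the whole population, $s(X_i^*)$ has density $e^v/2$ for $v\le0$ and $(e^{-v/2}+e^{-ev/2})/4$ for $0<v<2$. This density is continuous on $(-\infty,2)$, and CCGN's other assumptions hold as well. The observed outcome is again $Y_i=X_i^*+\epsilon_i$, so the data are the same as in Example \ref{ex:laplace}. But now $\ATT(x)=-x$ for $0<x\le1$, and $\AME=-1$.
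\end{example}

\section{Concluding remarks}\label{sec:conclusion}

Identification in the bunching design follows from three short arguments. Comparing two adjacent intervals ties the selection bias to the rate $c$. Independence gives the characteristic function of the bunchers' selection term. A one-sided test function then extracts $c$ from that characteristic function.

The last step has a bearing on estimation. As Lemma \ref{lem:kernel} illustrates, deconvolution at zero with a symmetric kernel targets $c/2$ as the bandwidth shrinks, so it calls for a boundary correction. We have not reanalyzed the birth-weight data, and we make no claim about how much CCGN's estimates would change at the bandwidths they use.

\begin{thebibliography}{99}

\bibitem[Caetano(2015)]{Caetano}
Caetano, C. (2015). A test of exogeneity without instrumental variables in models with bunching. \emph{Econometrica}, 83(4):1581--1600.

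\bibitem[Caetano et~al.(2025)]{CCGN}
Caetano, C., Caetano, G., Goff, L., and Nielsen, E. (2025). Identification of causal effects with a bunching design. arXiv:2507.05210.

\bibitem[Caetano et~al.(2022)]{CCN22}
Caetano, C., Caetano, G., and Nielsen, E. (2022). Identification and estimation of average marginal treatment effects with a bunching design. Working paper, April 2022.

\bibitem[Caetano et~al.(2023)]{CCN23}
Caetano, C., Caetano, G., and Nielsen, E. (2023). Correcting for endogeneity in models with bunching. \emph{Journal of Business \& Economic Statistics}. doi:10.1080/07350015.2023.2252471.

\bibitem[Feller(1971)]{Feller}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley.

\bibitem[Goldenshluger and Kim(2021)]{GK}
Goldenshluger, A. and Kim, T. (2021). Density deconvolution with non-standard error distributions: Rates of convergence and adaptive estimation. arXiv:2101.02491.

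\bibitem[Lee et~al.(2013)]{Lee}
Lee, M., Hall, P., Shen, H., Marron, J.~S., Tolle, J., and Burch, C. (2013). Deconvolution estimation of mixture distributions with boundaries. \emph{Electronic Journal of Statistics}, 7:323--341.

\bibitem[Saez(2010)]{Saez}
Saez, E. (2010). Do taxpayers bunch at kink points? \emph{American Economic Journal: Economic Policy}, 2(3):180--212.

\bibitem[Smith(1962)]{Smith}
Smith, W.~L. (1962). A note on characteristic functions which vanish identically in an interval. \emph{Proceedings of the Cambridge Philosophical Society}, 58.

\bibitem[Zhang and Karunamuni(2000)]{ZK}
Zhang, S. and Karunamuni, R.~J. (2000). Boundary bias correction for nonparametric deconvolution. \emph{Annals of the Institute of Statistical Mathematics}, 52:612--629.

\end{thebibliography}

\appendix
\section{Proofs}\label{ap:proofs}

\subsection{Proof of Lemma \ref{lem:count}}

By Assumption \ref{as:3}(i), $G(v)=G(0)+G'(0)v+o(|v|)$, and the left limits of $G$ obey the same expansion. Hence $G$ assigns mass $G'(0)t+o(t)$ to an interval of length $t$ with an endpoint at zero, whichever endpoints the interval includes.

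Recall that $\theta s\le0$ on $(-\infty,\xb]$, while $\theta s$ is positive and strictly increasing on $I$. So, as $t\downarrow0$ and $x\downarrow\xb$,
\begin{align*}
\PP(U_i\le t,\ X_i=\xb)&=\PP\big({-t}\le\theta s(X_i^*)\le0,\ X_i^*<\xb+\varepsilon\big)=\big(G'(0)+o(1)\big)\,t,\\
\PP(\xb<X_i\le x)&=\PP\big(0<\theta s(X_i^*)\le|s(x)|,\ X_i^*<\xb+\varepsilon\big)=\big(G'(0)+o(1)\big)\,|s(x)|.
\end{align*}
The first line gives $c=G'(0)/F_X(\xb)$. Dividing the second by $x-\xb$ and using \eqref{eq:slopes} gives $f_X(\xb^+)=G'(0)\,|s'(\xb^+)|$. This proves \eqref{eq:c}.

By iterated expectations, $y_{\xb}-\E[Y_i\mid X_i=\xb]=\theta\,\E[U_i\mid X_i=\xb]$. The last expectation is positive, since $U_i\ge0$ among bunchers and \eqref{eq:c} rules out an atom at zero. This gives the formula for $\theta$. \qed

\subsection{Proof of Lemma \ref{lem:ratio}}

Let $\psi$ be the characteristic function of $Q$. Given $X_i=x>\xb$, we have $Y_i=y_{\xb}+m(x)+\epsilon_i$, where $m(\xb^+)=0$. Given $X_i=\xb$, we have $Y_i=y_{\xb}+s(X_i^*)+\epsilon_i$. Parts (i) and (ii) of Assumption \ref{as:4} therefore give, respectively,
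\[
\E[e^{\ii\xi Y_i}\mid X_i=\xb^+]=e^{\ii\xi y_{\xb}}\psi(\xi)
\qquad\text{and}\qquad
\E[e^{\ii\xi Y_i}\mid X_i=\xb]=e^{\ii\xi y_{\xb}}\psi(\xi)R(\xi).
\]
This proves \eqref{eq:ratio}.

For the second statement, take two models that generate the same data. They share $\theta$ by Lemma \ref{lem:count}. Let $\Delta(z)$ be the difference between their values of $\E[e^{\ii zU_i}\mid X_i=\xb]$. Because $U_i\ge0$ among bunchers, $\Delta$ is continuous on $\operatorname{Im}z\ge0$ and holomorphic on $\operatorname{Im}z>0$. Since $\psi\ne0$ near zero, \eqref{eq:ratio} shows that $\Delta$ vanishes on a real interval around zero. By Schwarz reflection, $\Delta$ extends holomorphically across that interval, so the identity theorem and continuity give $\Delta\equiv0$. The two models thus have the same $R$. \qed

\subsection{Proof of Lemma \ref{lem:kernel}}

Let $k$ be either the gamma density $ue^{-u}\mathbf{1}(u\ge0)$ or the Laplace density $e^{-|u|}/2$. Its characteristic function $\kappa(\eta)$ is $(1-\ii\eta)^{-2}$ or $(1+\eta^2)^{-1}$, respectively. Since $k$ is continuous and $\kappa$ is integrable, $\int e^{-\ii\eta u}\kappa(\eta)\,d\eta=2\pi k(u)$ for every $u$. Also, $k(u)=-\int_u^\infty k'(t)\,dt$ for $u\ge0$. Substituting $\eta=\theta h\xi$ and applying Fubini's theorem twice,
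\[
\frac1{2\pi}\int R(\xi)\,\kappa(\theta h\xi)\,d\xi=\frac{\E[k(U/h)]}{h}=-\int_0^\infty t\,k'(t)\,\frac{\PP(U\le ht)}{ht}\,dt.
\]
The function $\PP(U\le t)/t$ is bounded on $(0,\infty)$, because it tends to $c$ at zero and is at most $1/t$. By dominated convergence, the right-hand side tends, as $h\downarrow0$, to
\[
-c\int_0^\infty t\,k'(t)\,dt=c\int_0^\infty k(t)\,dt.
\]
This is $c$ for the gamma density and $c/2$ for the Laplace density. \qed

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:decomp} and \eqref{eq:c}, $\AME=m'(\xb^+)-\theta\,c^{-1}f_X(\xb^+)/F_X(\xb)$. Substitute for $c$ either expression from Lemma \ref{lem:kernel}, applied to the distribution of $U_i$ given $X_i=\xb$. Lemmas \ref{lem:count} and \ref{lem:ratio} identify $\theta$ and $R$, and the remaining terms are features of the distribution of $(Y_i,X_i)$. \qed

\subsection{Proof of Proposition \ref{prop:half}}

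If $R$ were integrable, dominated convergence would make both limits in Lemma \ref{lem:kernel} equal to $\int R(\xi)\,d\xi$. Then $2\pi c=\pi c$, which contradicts $c>0$.

Next, suppose that $A(T):=\int_{-T}^TR(\xi)\,d\xi$ has a finite limit $L$. Being continuous, $A$ is then bounded. Let $w(t)=2t/(1+t^2)^2$, a probability density on $(0,\infty)$ with $\int_{h|\xi|}^\infty w(t)\,dt=1/(1+h^2\xi^2)$. By Fubini's theorem and dominated convergence,
\[
\int\frac{R(\xi)}{1+h^2\xi^2}\,d\xi=\int_0^\infty A(t/h)\,w(t)\,dt\;\longrightarrow\;L\qquad\text{as }h\downarrow0.
\]
Lemma \ref{lem:kernel} gives $L=\pi c$, and then $2\pi\theta L^{-1}f_X(\xb^+)/F_X(\xb)=2s'(\xb^+)$ by \eqref{eq:c}. The last claim follows from \eqref{eq:decomp}, since $s'(\xb^+)\neq0$. \qed

\end{document}
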